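\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\slfvs}{S$\Lambda$FVS}

\title{Ordered Types and Convergence of the Spatial $\Lambda$-Fleming-Viot Dual to the Brownian Net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etheridge, Freeman and Straulino showed that the potential ancestral lineages of a one-dimensional spatial $\Lambda$-Fleming-Viot process with selection rescale to the Brownian net. We give a short proof of their theorem. The law of the net is fixed by probabilities that can be read off from a population with linearly ordered types. Interfaces between such types merge on meeting, so there is no sticky limit to identify. We also correct the value of the diffusion constant.
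\end{abstract}

\section{Introduction}

The \emph{Brownian net} of \citet{SS08} is a random compact set of branching and coalescing paths in the plane. It extends the Brownian web \citep{FINR04}, and was introduced as the diffusive limit of coalescing simple random walks that branch rarely. \citet{EFS17} obtained the same limit in continuous space and time, for the potential ancestral lineages of the spatial $\Lambda$-Fleming-Viot process with selection (\slfvs) when each reproduction event replaces all the individuals that it covers. Our purpose is to give a simpler proof of their result, which is Theorem~\ref{main} below.

The proofs of convergence to the net that we know of all identify the limit of a \emph{sticky} pair of paths. \citet{EFS17} do this for a left-most and a right-most lineage, by dividing time according to whether the two are coalesced, nearby or separated. They extend the result to many lineages, construct a system of backwards paths, interpolate both systems, and check the wedge criteria of \citet{SSS17}. \citet{RS26} adapt this method to a drainage network. \citet{SSY24}, who treat walks that can jump over one another, use a pair of sticky Brownian webs.

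We ask instead, for times $s<t$ and an interval $[a,b)$, whether some lineage that is present at time $s$ lies in $[a,b)$ at time $t$. For the net, the answers to these questions determine all the paths. Any finite number of the questions can be answered at once, by giving each interval its own genetic type and ranking the types according to $s$. In the resulting population, the interfaces between types are independent random walks until two of them come close, and then these two merge or annihilate. Their convergence needs only Donsker's theorem and the martingale convergence theorem.

Several ingredients are borrowed. Duality between branching and coalescing walks and biased voter models is classical; see \citet{NRS17} for multitype versions related to the net. Computing the probability that intervals are empty goes back to \citet{DA88}, and was applied to the point set of the net by \citet{GTZ20}. The neutral $\Lambda$-Fleming-Viot process was rescaled by \citet{BEV13}. The use of extremal paths for equicontinuity, and of hopping for the lower bound, is due to \citet{SS08}. Excluding extra paths by looking at occupied points is in the spirit of \citet{NRS05} and \citet{SSY24}. The step that we have not seen elsewhere is the use of ordered types to identify the law of the whole net.

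Section~\ref{model} describes the model. Section~\ref{net} recalls what we need about the net and states the theorem. Interfaces are studied in Section~\ref{interfaces}, and the proof is completed in Section~\ref{conv}.

\section{The {\slfvs} and its dual}\label{model}

\subsection{Events and their scaling}

Fix $\alpha,\mc R\in(0,\infty)$ and a non-zero finite measure $\mu$ on $(0,\mc R]$. For integers $n>\alpha^2$, set $\mathbf s_n=\alpha/\sqrt n$, $\mc R_n=\mc R/\sqrt n$ and $\mu^n(A)=\mu(\sqrt nA)$. Let $\Pi^n$ be a Poisson point process with intensity
\[
\sqrt n\,dx\otimes n\,dt\otimes\mu^n(dr).
\]
A point $(x,t,r)\in\Pi^n$ is an \emph{event}, which \emph{covers} the interval $I=[x-r,x+r]$ at time $t$. Independently, each event is \emph{selective} with probability $\mathbf s_n$ and \emph{neutral} otherwise. A neutral event has one \emph{parent} and a selective event has two. Parents are independent uniform points of $I$. We regard these marks as part of $\Pi^n$.

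\subsection{The dual process of lineages}

\begin{defn}
A \emph{lineage} from $(y,s)$ is a c\`adl\`ag path $f$ on $[s,\infty)$ with $f(s)=y$ which stays constant except at the times $t>s$ of events that cover $f(t-)$, when it jumps to one of the parents of the event. A path on $\R$ is a lineage if its restriction to each $[s,\infty)$ is one. We write $\mc L_n$ for the set of all lineages.
\end{defn}

These are the potential ancestral lineages of the {\slfvs} with impact $\upsilon=1$. The \emph{left-most} lineage $L^n_z$ from $z\in\R^2$ always chooses the left-most parent, and the \emph{right-most} lineage $R^n_z$ always chooses the right-most.

Let $(\mc D_n)$ be an increasing sequence of deterministic, locally finite subsets of $\R^2$ whose union $\mc D$ is dense. Let $\mc A_n$ be the set of lineages from points of $\mc D_n$. Almost surely, no endpoint of an event is the position of a parent or of a point of $\mc D$. We may therefore take events to cover the \emph{half-open} interval $[x-r,x+r)$, without changing $\mc A_n$ or the lineages defined on all of $\R$. We do so from now on.

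Call $y\in\R$ a \emph{wall} for $[-T,T]$ if no event covers $y$ during that period. The points of $3\mc R_n\Z$ are walls independently and with the same positive probability, so there are walls arbitrarily far out in both directions. Lineages cannot jump across walls. In particular, each makes finitely many jumps in a bounded time.

\begin{lemma}\label{order}
Let $f,g$ be lineages that are both defined at time $s$.
\begin{enumerate}
\item If $g$ is right-most and $f(s)\le g(s)$, then $f\le g$ on $[s,\infty)$. The mirror statement holds for left-most lineages.
\item If $f(s)<g(s)$ and $f(t)>g(t)$ for some $t>s$, then there is $u\in(s,t]$ such that following either path before $u$, and the other from $u$ onwards, gives a lineage.
\end{enumerate}
\end{lemma}

\begin{proof}
An event that covers just one of the two lineages moves it within an interval that does not contain the other, and so preserves their strict order. An event that covers both sends a right-most lineage to its right-most parent. This proves the first part. In the second, some event in $(s,t]$ must cover both lineages, and we take $u$ to be its time.
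\end{proof}

\subsection{The {\slfvs} with ordered types}

Let $S$ be the set of right-continuous step functions $h:\R\to\{0,1,2,\dots\}$ with finitely many jumps. We call the values \emph{types}, the jumps \emph{interfaces}, and the maximal intervals of constancy \emph{domains}. We write $h^n\to h$ if, for large $n$, the two functions take the same sequence of values from left to right, and the positions of the interfaces converge.

\begin{defn}\label{typedef}
The \emph{type process} at stage $n$ is the $S$-valued Markov process in which, at each event of $\Pi^n$, the whole of the covered interval $I$ takes the largest type found at a parent.
\end{defn}

Choose a parent with the largest type. The interfaces in $I$ to its left move to the left end of $I$, the other interfaces in $I$ move to the right end, and domains of length zero are deleted. Thus the number of interfaces never increases, and an event that covers no interface has no effect.

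\section{The Brownian net}\label{net}

\subsection{The state space}

A \emph{path} $f$ consists of a starting time $\sigma_f\in[-\infty,\infty]$ and a c\`adl\`ag function $[\sigma_f,\infty)\cap\R\to[-\infty,\infty]$. Let $M$ be the set of paths and $\widetilde M$ the subset of continuous paths. The set $\mc B$ of \emph{boundary paths} consists of those that are identically $+\infty$ or identically $-\infty$, with any starting time.

Put $\bar\sigma_f=\tanh\sigma_f$, and define $\bar f$ on $[\bar\sigma_f,2]$ by $\bar f(\tanh t)=\tanh(f(t))/(1+|t|)$, with $\bar f=0$ outside $(-1,1)$. The Skorohod-type metric of \citet{EFS17} is
\[
d_M(f,g)=|\bar\sigma_f-\bar\sigma_g|\vee\inf_\lambda\Big(\sup_{u<v}\Big|\log\frac{\lambda(v)-\lambda(u)}{v-u}\Big|\vee\sup_u\big|\bar f(u)-\bar g(\lambda(u))\big|\Big),
\]
where $\lambda$ ranges over increasing bijections $[\bar\sigma_f,2]\to[\bar\sigma_g,2]$. We write $\mc K(M)$ for the compact subsets of $(M,d_M)$, with the Hausdorff metric.

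We will work with the uniform metric
\[
d(f,g)=|\bar\sigma_f-\bar\sigma_g|\vee\sup_{u\in[-1,2]}\big|\bar f(u\vee\bar\sigma_f)-\bar g(u\vee\bar\sigma_g)\big|.
\]
Here $d(f_k,f)\to0$ if and only if $\sigma_{f_k}\to\sigma_f$ and, in case $\sigma_f<\infty$, the functions $\tanh f_k(\cdot\vee\sigma_{f_k})$ converge to $\tanh f(\cdot\vee\sigma_f)$ locally uniformly on $\R$. On $\widetilde M$ this is the usual topology for webs and nets, and $\mc K(\widetilde M)$ denotes the corresponding Polish space of compact sets.

\begin{lemma}\label{metrics}
If $d(f_k,f)\to0$ then $d_M(f_k,f)\to0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Let $\lambda_k$ map $[\bar\sigma_{f_k},\bar\sigma_f+\eta]$ affinely onto $[\bar\sigma_f,\bar\sigma_f+\eta]$, and be the identity thereafter. Its slopes tend to $1$, so $\limsup_k d_M(f_k,f)$ is at most the oscillation of $\bar f$ on $[\bar\sigma_f,\bar\sigma_f+\eta]$. By right continuity, this vanishes as $\eta\downarrow0$.
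\end{proof}

\subsection{Three properties of the net}

For $\zeta,\xi>0$, the Brownian net $\mc N$ with drift $\zeta$ and diffusion constant $\xi^2$ is the $\mc K(\widetilde M)$-valued random variable obtained from the net $\mc N_{\zeta/\xi}$ of \citet{SS08} by stretching space by the factor $\xi$.

It was introduced as a limit of the following \emph{lattice model}. Take $\epsilon=\epsilon_n=1/n!$, so that every rational number is a multiple of $\epsilon^2$ for large $n$. The sites are the points $(\xi\epsilon i,\epsilon^2j)$ with $i,j\in\Z$ and $i+j$ even. Independently for each site $(x,t)$, with probability $\beta=\zeta\epsilon/\xi$ draw arrows to both of $(x\pm\xi\epsilon,t+\epsilon^2)$, and otherwise draw an arrow to one of them, chosen by a fair coin. Let $\mc Z_n$ be the set of linearly interpolated paths along arrows, started from sites or at time $-\infty$, together with the boundary paths started at lattice times or at $\pm\infty$.

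A continuous path $\pi$ \emph{crosses} $\pi'$ at time $t$ if both are defined at times $t_-<t<t_+$ such that
\[
\pi(t_-)<\pi'(t_-),\qquad \pi(t_+)>\pi'(t_+),\qquad t=\inf\{u\in(t_-,t_+):\pi(u)>\pi'(u)\}.
\]
To \emph{hop} at such a time is to follow either path until $t$, and the other afterwards.

\begin{theorem}[\citealp{SS08}, Theorem 1.1, Theorem 1.3 and Proposition 1.13]\label{SS}
\leavevmode
\begin{itemize}
\item[(N1)] $\mc Z_n$ converges weakly to $\mc N$ in $\mc K(\widetilde M)$.
\item[(N2)] For each $z\in\R^2$, almost surely the paths of $\mc N$ starting at $z$ include a left-most path $l_z$ and a right-most path $r_z$. These are Brownian motions with diffusion constant $\xi^2$ and drifts $-\zeta$ and $\zeta$. Almost surely, $\mc N$ is the closure of the smallest set that contains $\{l_z,r_z:z\in\mc D\}$ and is closed under hopping at crossing times.
\item[(N3)] Let $\Gamma_s$ be the union of the graphs of the paths of $\mc N$ that start at time $s$. Almost surely, for all $s$, every continuous path that starts at time $s$ and whose graph lies in $\Gamma_s$ belongs to $\mc N$.
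\end{itemize}
\end{theorem}

It follows from (N1) that $\mc B\subset\mc N$, and that restricting a path of $\mc N$ to a later starting time gives a path of $\mc N$.

\subsection{Statement of the main result}

Let $\mc P_n$ consist of $\mc A_n$, the lineages defined on all of $\R$, and $\mc B$. This is the set $\mc P_n^\uparrow(\mc D_n)$ of \citet{EFS17}.

\begin{theorem}\label{main}
Almost surely $\mc P_n\in\mc K(M)$. As $n\to\infty$, $\mc P_n$ converges weakly in $\mc K(M)$ to the Brownian net $\mc N$ with
\begin{equation}\label{constants}
\zeta=\frac23\,\alpha\int_0^{\mc R}r^2\,\mu(dr),\qquad \xi^2=\frac43\int_0^{\mc R}r^3\,\mu(dr).
\end{equation}
\end{theorem}

\begin{remark}
The arXiv version of \citet{EFS17} has $4/9$ in place of $4/3$. This is a slip in a variance calculation. An unscaled neutral jump is the difference of two independent uniform variables on $[0,2r]$, so its variance is $2r^2/3$, rather than $2r^2/9$. With $4/9$ the statement would be false.
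\end{remark}

\begin{remark}
The proof of convergence applies to any random compact set between $\mc A_n$ and $\mc L_n\cup\mc B$. In particular, one may keep only those lineages on $\R$ that are limits of paths in $\mc A_n$.
\end{remark}

Apart from textbook probability, Theorem~\ref{SS} is our only input. The left-right stochastic differential equation underlies the theory of the net, and hence that theorem, but we never verify it for the {\slfvs}. The lattice model is used only to evaluate some probabilities for $\mc N$, in Proposition~\ref{windows}.

\section{Convergence of interfaces}\label{interfaces}

From now on, $\zeta$ and $\xi$ are given by \eqref{constants}, and all Brownian motions have diffusion constant $\xi^2$ unless stated otherwise.

\subsection{A single lineage and a single interface}

\begin{lemma}\label{donsker}
The lineages $L^n_z$ and $R^n_z$ converge weakly to Brownian motions from $z$ with drifts $-\zeta$ and $\zeta$ respectively. If the type process starts with just one interface, then its displacement converges weakly to a Brownian motion with drift of size $\zeta$, directed into the lower type.
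\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $R_z^n$ and an interface with the higher type on its left. Both are compound Poisson processes. Events of radius $r/\sqrt n$ cover a given point at rate $2nr\,\mu(dr)$. The relative positions, within such an event, of the point and of the parents are independent uniform variables $V,U,U'$ on $[0,1]$. The jump is $2r/\sqrt n$ times the following quantity.
\[
\begin{array}{l|cc}
 & \text{neutral event} & \text{selective event}\\ \hline
\text{lineage} & U-V & (U\vee U')-V\\
\text{interface} & \ind\{U<V\}-V & \ind\{U\wedge U'<V\}-V
\end{array}
\]
Both neutral entries have mean $0$ and second moment $1/6$. Both selective entries have mean $1/6$. So, per unit time, the mean displacement is
$\mathbf s_n\int 2nr\cdot\frac{2r}{6\sqrt n}\,\mu(dr)=\zeta$,
and the variance tends to
$\int 2nr\cdot\frac{4r^2}{6n}\,\mu(dr)=\xi^2$.
Jumps are at most $2\mc R_n$, and the functional central limit theorem applies.
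\end{proof}

\subsection{Finitely many interfaces}

We first show that a short domain does not last long.

\begin{lemma}\label{extinct}
Consider the unscaled type process ($n=1$) with all events neutral, started from $\ind_J$, where $J$ is an interval of length at most $2\mc R$. The probability that type $1$ is still present at time $K$ tends to $0$ as $K\to\infty$, uniformly in $J$.
\end{lemma}

\begin{proof}
By monotonicity and translation invariance, we may take $J=[0,2\mc R)$. Type $1$ occupies an interval $J_v$ at time $v$. An event covering $I$ replaces $J_v$ by $J_v\cup I$ with probability $|J_v\cap I|/|I|$, and by $J_v\setminus I$ otherwise, so the mean change in length is zero. Changes are bounded and occur at a bounded rate. Hence $|J_v|$ is a non-negative martingale, and converges almost surely.

Choose $\rho>0$ with $\mu([2\rho,\mc R])>0$. While $J_v$ is non-empty, let $y$ be its right end. Events with radius at least $2\rho$, centre in $(y,y+\rho)$ and parent to the right of the centre occur at a constant positive rate. Each of them either empties $J_v$ or shortens it by at least $\rho$. Since $|J_v|$ converges, $J_v$ is almost surely empty after a finite time.
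\end{proof}

In the \emph{Brownian type process} $(h_v)_{v\ge0}$, interfaces are independent Brownian motions, each with drift $\zeta$ into the lower of its two types. When two meet, the domain between them is deleted. This leaves one interface if the types on either side differ, and none if they agree, and the process continues by the same rule. Almost surely just one pair meets at a time, because planar Brownian motion does not hit points. The first meeting time has no atom in $(0,\infty)$, so induction on the number of interfaces shows that
\begin{equation}\label{noatom}
\Prob[\,h_v\text{ has an interface at }x\,]=0\qquad(v>0,\ x\in\R).
\end{equation}

The lattice model also has a type process, which runs against the direction of the arrows. Each site takes the largest type found at the ends of its arrows, and the type of a site at position $x$ is extended to $[x-\xi\epsilon,x+\xi\epsilon)$. The next step of an interface is decided by the arrows from the one site that points to its two sides. The step is $\pm\xi\epsilon$, directed into the lower type with probability $(1+\beta)/2$. Different interfaces use different sites. They are therefore independent walks, with the same limits as in Lemma~\ref{donsker}, until two land on the same point and the domain between them is deleted.

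\begin{prop}\label{typeconv}
Let $(h^n_v)_{v\ge0}$ be the type process of either the {\slfvs} or the lattice model. If the deterministic initial states satisfy $h^n_0\to h_0$ in $S$, and $v_n\to v>0$, then $h^n_{v_n}$ converges weakly to $h_v$. (In the lattice model, $h_0^n$ and $v_n$ must fit the lattice.)
\end{prop}

\begin{proof}
We use induction on the number $m$ of interfaces of $h_0$, the case $m=0$ being trivial. Consider the {\slfvs}. Let $\tau$ be the first time at which two Brownian interfaces meet, and $\tau_n$ the first time at which two interfaces of $h^n$ are within distance $2\mc R_n$.

Up to and including time $\tau_n$, no event covers two interfaces. So the interfaces can be realised as $m$ independent walks of the kind in Lemma~\ref{donsker}, with fresh events used after $\tau_n$. By Skorohod's representation theorem, we may assume that these walks converge locally uniformly, almost surely, to the Brownian motions that drive $h$ until $\tau$. Independent Brownian motions cross immediately after they meet, so $\tau_n\to\tau$. Almost surely $\tau\ne v$, and on $\{\tau>v\}$ we have $h^n_{v_n}\to h_v$.

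On $\{\tau<v\}$, for large $n$, one domain of $h^n_{\tau_n}$ has length at most $2\mc R_n$, and the lengths of the others have positive limits. Put $\tau_n'=\tau_n+n^{-3/4}$. Given the past, the expected number of events that cover an interface during $(\tau_n,\tau_n']$ is $O(n^{1/4})$. This has two consequences.
\begin{itemize}
\item The expected total distance moved by the interfaces is $O(n^{1/4}\mc R_n)\to0$. So, with probability tending to one, all the long domains survive.
\item The probability that any of these events is selective is $O(n^{1/4}\mathbf s_n)\to0$. If none is, the process agrees during this period with the neutral one obtained by discarding second parents. The period lasts $n^{1/4}$ units of unscaled time, so by Lemma~\ref{extinct} the short domain disappears with probability tending to one.
\end{itemize}
Thus $(\tau_n',h^n_{\tau_n'})\to(\tau,h_\tau)$ in probability on $\{\tau<v\}$.

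Let $\phi$ be bounded and continuous on $S$, and write $P^n$ and $P$ for the transition semigroups. By the strong Markov property,
\[
\E[\phi(h^n_{v_n})]=\E\big[\phi(h^n_{v_n});\,\tau_n'\ge v_n\big]+\E\big[P^n_{v_n-\tau_n'}\phi(h^n_{\tau_n'});\,\tau_n'<v_n\big].
\]
Since $h_\tau$ has fewer than $m$ interfaces, the inductive hypothesis and bounded convergence show that the right-hand side tends to
\[
\E[\phi(h_v);\,\tau>v]+\E[P_{v-\tau}\phi(h_\tau);\,\tau<v]=\E[\phi(h_v)].
\]

For the lattice model, take $\tau_n=\tau_n'$ to be the first time at which two interfaces land on the same point. The same argument applies, with no need for the waiting period.
\end{proof}

\subsection{Windows}

A \emph{window} is a quadruple $w=(s,t,a,b)$ of rational numbers with $s<t$ and $a<b$. A set of paths $X$ \emph{meets} $w$ if it contains a path $f$ with $\sigma_f\le s$ and $f(t)\in[a,b)$. Let $\chi_w(X)$ be the indicator of this, and let $W$ be the countable set of windows.

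\begin{prop}\label{windows}
As $n\to\infty$, $(\chi_w(\mc L_n))_{w\in W}$ converges weakly to $(\chi_w(\mc N))_{w\in W}$ in $\{0,1\}^W$.
\end{prop}

\begin{proof}
By inclusion--exclusion, it suffices to consider the probability of meeting none of finitely many windows $w_i=(s_i,t_i,a_i,b_i)$. Number them so that $s_1\le\dots\le s_k$.

\smallskip\noindent\emph{Step 1: duality.} With $\max\emptyset=0$, define
\[
H_u(x)=\max\{i:\ t_i\ge u\text{ and some lineage from }(x,u)\text{ lies in }[a_i,b_i)\text{ at time }t_i\}.
\]
We claim that
\begin{equation}\label{duality}
\mc L_n\text{ meets none of }w_1,\dots,w_k\quad\Longleftrightarrow\quad\max_xH_{s_i}(x)<i\ \text{ for every }i.
\end{equation}
If $w_i$ is met, then $H_{s_i}(x)\ge i$ for some $x$. Conversely, if $H_{s_i}(x)=j\ge i$, then a lineage started at time $s_i\le s_j$ reaches $[a_j,b_j)$ at time $t_j$, so $w_j$ is met.

A lineage covered by an event may continue from any of its parents, and the law of $\Pi^n$ is invariant under time reversal. Hence, as $u$ decreases, $H_u$ starts from $0$ and evolves as the type process, except that at time $t_i$ it is replaced by its maximum with $i\ind_{[a_i,b_i)}$. For large $n$, all of this holds also for $\mc Z_n$ and the lattice type process, with the indicators sampled at the lattice sites.

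\smallskip\noindent\emph{Step 2: the two models have the same limit.} Apply Proposition~\ref{typeconv} between consecutive times in the list $s_1,t_1,\dots,s_k,t_k$. At each of these times we take the maximum with a deterministic element $g$ of $S$, or with a lattice version converging to $g$. The map $(h,g)\mapsto h\vee g$ is continuous at pairs with no common interface, and by \eqref{noatom} the limit is almost surely such a pair. Proposition~\ref{typeconv} allows the initial state to vary with $n$, so the Markov property shows that $(H_{s_1},\dots,H_{s_k})$ converges weakly, to the same limit in both models.

The function $h\mapsto\max_xh(x)$ is locally constant on $S$. By \eqref{duality}, the probabilities that $\mc L_n$ and $\mc Z_n$ meet none of the windows therefore have a common limit.

In particular, the probability that $\mc Z_n$ meets a single window $w$ has a limit $p(w)$. This is the probability that a Brownian motion from $b-a$, with drift $2\zeta$ and diffusion constant $2\xi^2$, stays positive for time $t-s$. So $p$ is continuous.

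\smallskip\noindent\emph{Step 3: identification of the limit.} By (N1), we may assume that $\mc Z_n\to\mc N$ almost surely. For small rational $\delta$, put $w^\delta=(s+\delta,t,a-\delta,b+\delta)$. For $\delta>0$, Hausdorff convergence gives
\begin{equation}\label{sandwich}
\chi_{w^{-\delta}}(\mc N)\le\liminf_n\chi_w(\mc Z_n)\le\limsup_n\chi_w(\mc Z_n)\le\chi_{w^\delta}(\mc N).
\end{equation}
Applying this with $w^{2\delta}$ and $w^{-2\delta}$ in place of $w$, and using Fatou's lemma, we obtain
\[
\E\big[\chi_{w^\delta}(\mc N)-\chi_{w^{-\delta}}(\mc N)\big]\le p(w^{2\delta})-p(w^{-2\delta}),
\]
which tends to $0$ as $\delta\downarrow0$. Since $\chi_w(\mc N)$ also lies between the outer terms of \eqref{sandwich}, it follows that $\chi_w(\mc Z_n)\to\chi_w(\mc N)$ almost surely. The common limit in Step 2 is thus the probability that $\mc N$ meets none of the windows.
\end{proof}

\section{Convergence to the Brownian net}\label{conv}

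\subsection{Compactness}

\begin{lemma}\label{compact}
For each $n$, almost surely $\mc P_n$ is compact for $d$, and hence for $d_M$.
\end{lemma}

\begin{proof}
We first show that the lineages in $\mc P_n$ that visit the square $[-T,T]^2$ have only finitely many restrictions to the period $[-T,T]$. During this period they stay in a bounded interval $B$, between two walls. Almost surely, there is $T'>T$ such that every point of $B$ is covered by an event during $(-T',-T)$. At time $\sigma_f\vee(-T)$, such a lineage $f$ is therefore at the position of a parent, or of a point of $\mc D_n$, lying in $B\times[-T',T]$. There are finitely many of these points. From then until time $T$, the lineage is affected only by the finitely many events that intersect $B\times[-T,T]$, with at most two choices at each.

Now take a sequence $(f_k)$ in $\mc P_n$. As $\mc B$ is compact, we may assume that the $f_k$ are lineages, and that $\sigma_{f_k}$ converges. If some square is visited by infinitely many $f_k$, a diagonal argument gives a path $f$ and a subsequence that eventually agrees with $f$ on each $[-T,T]$. Then $f$ is a lineage, either from $\mc D_n$ or defined on all of $\R$, and is the limit of the subsequence. Otherwise, each square is visited by only finitely many $f_k$. Since jumps are bounded, a subsequence then converges to a boundary path.
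\end{proof}

\subsection{Limits of lineages}

By Proposition~\ref{windows} and Lemma~\ref{donsker}, the random variables
\[
\big((\chi_w(\mc L_n))_{w\in W},\ (L^n_z,R^n_z)_{z\in\mc D}\big)
\]
are tight in a countable product of two-point spaces and Skorohod spaces. Any subsequence has a further subsequence along which they converge weakly. For the rest of the paper, $n$ runs along such a subsequence.

Skorohod's representation theorem makes the convergence almost sure. By the transfer theorem \citep[Theorem 6.10]{K02}, we may enlarge the probability space to carry the processes $\Pi^n$ that generate these variables, and a Brownian net $\mc N$ whose window indicators are the limiting ones. Thus, almost surely,
\begin{equation}\label{coupling}
\chi_w(\mc L_n)\to\chi_w(\mc N)\quad(w\in W),\qquad L^n_z\to L_z,\quad R^n_z\to R_z\quad(z\in\mc D).
\end{equation}
The paths converge locally uniformly, and $L_z,R_z$ are Brownian motions from $z$ with drifts $-\zeta,\zeta$. We need no information about their joint law.

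\begin{lemma}\label{barrier}
Almost surely, for all real $t$ and $a<b$, there is $z\in\mc D$ with time coordinate less than $t$ such that $R_z(t)\in(a,b)$. The same holds for the paths $L_z$.
\end{lemma}

\begin{proof}
It suffices to fix rational $a<b$ and $T$, and to consider $|t|\le T$. Put $c=(a+b)/2$ and $\eta=(b-a)/4$. For $\delta>0$ and each integer $j$ with $|j|\le T/\delta+1$, choose $z_j\in\mc D$ in $(c-\eta,c+\eta)\times((j-1)\delta,j\delta)$. Then $z_j$ serves for every $t\in[j\delta,(j+1)\delta]$, unless $R_{z_j}$ moves by more than $\eta$ within time $2\delta$ of its start. That has probability $O(\delta^2)$, so the claim fails with probability $O(\delta)$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{upper}
Almost surely, every sequence $f_n\in\mc L_n\cup\mc B$, indexed by infinitely many $n$, has a subsequence that converges for $d$ to a path of $\mc N$.
\end{lemma}

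\begin{proof}
Since $\mc B$ is a compact subset of $\mc N$, we may assume that the $f_n$ are lineages and that $\sigma_{f_n}\to\sigma<\infty$.

Suppose that, along some subsequence, there are times $\sigma_{f_n}\le u_n\le u_n'$, with $u_n$ and $u_n'$ tending to the same $t\in\R$, and numbers $a<b$ such that $f_n(u_n)<a$ and $f_n(u_n')>b$. Take $z$ from Lemma~\ref{barrier}. For large $n$, we have $f_n(u_n)<R^n_z(u_n)$ and $f_n(u_n')>R^n_z(u_n')$, which contradicts Lemma~\ref{order}. Left-most lineages rule out the opposite movement in the same way. So the functions $\tanh f_n(\cdot\vee\sigma_{f_n})$ are asymptotically equicontinuous on compact sets. By the Arzel\`a--Ascoli argument, a subsequence of $(f_n)$ converges for $d$ to a continuous path $\pi$ with $\sigma_\pi=\sigma$.

Fix rationals $t>s>\sigma$. If $a<\pi(t)<b$ with $a,b$ rational, then $\mc L_n$ meets $(s,t,a,b)$ for all large $n$ in the subsequence. By \eqref{coupling}, so does $\mc N$. As $\mc N$ is closed under restriction, $\Gamma_s$ contains a point of $[a,b)\times\{t\}$. Now $\Gamma_s$ is closed, because $\mc N$ is compact, so $(\pi(t),t)\in\Gamma_s$. This is also true when $\pi(t)=\pm\infty$, since $\mc B\subset\mc N$.

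By continuity, the graph of $\pi$ on $[s,\infty)$ lies in $\Gamma_s$. By (N3), the restriction of $\pi$ to $[s,\infty)$ belongs to $\mc N$. Letting $s\downarrow\sigma$ gives $\pi\in\mc N$.
\end{proof}

\begin{lemma}\label{lower}
Almost surely, $d(\pi,\mc A_n)\to0$ for every $\pi\in\mc N$.
\end{lemma}

\begin{proof}
Let $\mc M$ be the set of $\pi\in\widetilde M$ such that $d(\pi,\mc A_n)\to0$. It is closed. Each $z\in\mc D$ lies in $\mc D_n$ for large $n$, so $\mc M$ contains $L_z$ and $R_z$.

By Lemma~\ref{upper}, $R_z$ is a path of $\mc N$ starting at $z$, so $R_z\le r_z$. These two paths have the same law, and hence $R_z=r_z$ almost surely. Similarly $L_z=l_z$. In view of (N2), it remains to show that $\mc M$ is closed under hopping.

Let $\pi,\pi'\in\mc M$ be the limits of $f_n,f_n'\in\mc A_n$. Suppose that $\pi$ crosses $\pi'$ at time $t$, and let $\pi''$ be obtained by hopping at $t$. Given $\eta>0$, there are times $\sigma_\pi\vee\sigma_{\pi'}<u_-<t<u_+$ with
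\[
\pi(u_-)<\pi'(u_-),\qquad\pi(u_+)>\pi'(u_+),\qquad|\tanh\pi-\tanh\pi'|<\eta\ \text{ on }[u_-,u_+].
\]
Indeed, take $u_+$ just after $t$, and $u_-$ just before $\sup\{u<t:\pi(u)<\pi'(u)\}$, noting that the paths agree between this supremum and $t$. For large $n$, the first two inequalities also hold for $f_n$ and $f_n'$. By Lemma~\ref{order}, we can join these lineages at a time in $(u_-,u_+]$, in the same order as in $\pi''$. The result belongs to $\mc A_n$, and is within $\eta+o(1)$ of $\pi''$. As $\eta$ is arbitrary, $\pi''\in\mc M$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The first assertion is Lemma~\ref{compact}. We have $\mc A_n\subset\mc P_n\subset\mc L_n\cup\mc B$. In the coupling \eqref{coupling}, Lemma~\ref{upper} gives
\[
\sup_{f\in\mc P_n}d(f,\mc N)\to0\qquad\text{almost surely.}
\]
By Lemma~\ref{lower}, the $1$-Lipschitz functions $\pi\mapsto d(\pi,\mc P_n)$ tend to $0$ pointwise on the compact set $\mc N$, and so uniformly. Thus $\mc P_n\to\mc N$ almost surely in the Hausdorff metric of $d$.

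By Lemma~\ref{metrics}, the identity map $(M,d)\to(M,d_M)$ is continuous, and therefore so is the induced map on compact sets. Hence $\mc P_n\to\mc N$ almost surely in $\mc K(M)$. Every subsequence of the original sequence has a further subsequence along which this holds, so $\mc P_n$ converges weakly to $\mc N$. \qed

\end{document}
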